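\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{subsection}

\newcommand{\CH}{{\rm CH}}
\newcommand{\Spec}{{\rm Spec}\,}
\newcommand{\KK}{\widehat{K}^M}
\newcommand{\bs}{\overline{\square}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\rd}{{\rm d}}
\newcommand{\rv}{{\rm v}}
\newcommand{\cyc}{{\rm cyc}}
\newcommand{\St}{{\rm St}}

\begin{document}
\title[Presentations of Milnor $K$-groups in all dimensions]{Geometric presentations of Milnor $K$-groups of all Artin local rings and norms for complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

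\begin{abstract}
J. Park presented the improved Milnor $K$-groups of $k[t]/(t^{m+1})$ by algebraic cycles over a henselian trait, taken modulo a congruence. We extend this presentation to every quotient of an equicharacteristic regular local ring of any dimension, and to every Artin local ring, mixed characteristic included. We obtain relative versions, and transitive norms for finite flat complete intersection extensions. This answers a question of Park. We also prove that the congruence does not compute motivic cohomology outside the Milnor range.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and the results}
For a field $k$, Nesterenko--Suslin \cite{NS} and Totaro \cite{To} described $K_n^M(k)$ by points of a cube modulo boundaries of curves. In this description the norm of Bass--Tate \cite{BT} and Kato \cite{Ka} is a push-forward of cycles.

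Park \cite{P}, following his work with \"Unver \cite{PU}, gave such a description for the improved Milnor $K$-group $\KK_n(k_e)$, where $k_e=k[t]/(t^e)$. He takes a regular henselian local $k$-scheme $X$ of dimension one with residue field $k$, selects the \emph{dominant} cycles (d-cycles) in the higher Chow complex of $X$, and identifies cycles congruent modulo $t^e$. The d-cycles with empty closed fibre (v-cycles) describe the relative group. He deduces norms for $k'_e/k_e$, where $k'/k$ is any finite extension. In \cite[\S1.1]{P} he asks whether $k$ can be replaced by a more general algebra, and he expects this for regular local algebras essentially of finite type over a field.

We remove the conditions on the dimension, the ideal, the residue field and the henselian property. Call a regular local ring $(A,\m)$ \emph{unramified} if it contains a field or if its residue characteristic is not in $\m^2$.

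\begin{thm}\label{thm:main}
Let $(A,\m)$ be an unramified regular local ring of any dimension, $X=\Spec A$, and $n\ge1$. Let $J\subset\m$ be an ideal such that $(A/J)_{\rm red}$ contains a field.
\begin{enumerate}
\item Sending symbols to their graphs gives an isomorphism
$$\KK_n(A/J)\simeq \CH^n_\rd(X/J,n).$$
\item For every ideal $I$ with $J\subset I\subset\m$, it identifies $\KK_n(A/J,I/J)$ with the subgroup generated by the cycles of syntomic pairs vanishing along $I$.
\item If $A$ is a henselian $k$-algebra with residue field $k$, then
$$\KK_n(A/J,\m/J)\simeq \CH^n_\rv(X/J,n).$$
\end{enumerate}
\end{thm}

The groups are defined in \S\ref{sec:cycles}. The hypothesis on $J$ always holds if $A$ contains a field. In mixed characteristic $(0,p)$ it says that $J$ contains a power of $p$. By Cohen's structure theorem, the result therefore covers \emph{every Artin local ring}. It also covers all local rings essentially of finite type over a field, and all complete noetherian local rings containing a field. Park's question for a regular local $k$-algebra $R$ is the case $A=R[[t]]$, $J=(t^e)$, $I=(t^r)$.

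Recall that \emph{syntomic} means flat and finitely presented with local complete intersection fibres.

\begin{thm}\label{thm:norm}
Let $R$ be a local ring such that $R_{\rm red}$ contains a field. For every finite syntomic $R$-algebra $S$ there are homomorphisms
$${\rm N}_{S/R}:\KK_n(S)\to\KK_n(R).$$
They satisfy the projection formula. They commute with base change along local homomorphisms, and so induce traces on relative groups. They are the usual norm for $n=1$ and the Bass--Tate--Kato norm for fields. If $S$ is local and $S'$ is finite syntomic over $S$, then ${\rm N}_{S'/R}={\rm N}_{S/R}\circ{\rm N}_{S'/S}$.
\end{thm}

This applies to $R[t]/(t^e)\to R'[t]/(t^e)$ for any finite extension $R\subset R'$ of regular local rings containing a field.

Park defines his groups $\CH^q_\rd(X/e,n)$ for all $q$ and $n$, and leaves open their relation to the motivic cohomology of Elmanto--Morrow \cite{EM} when $q\neq n$. The presentation does not extend to that range.

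\begin{thm}\label{thm:off}
Let $k$ be a number field, $X=\Spec k[[t]]$ and $e,q\ge2$. No surjection
$$\CH^q_\rd(X/e,2q-1)\to {\rm H}^1_{\cM}(k_e,\ZZ(q))$$
commutes with the automorphisms $t\mapsto\lambda t$, $\lambda\in\QQ^\times$.
\end{thm}

Theorem \ref{thm:off2} is a more general statement, which includes positive characteristic.

\medskip

Our d-cycles and v-cycles are defined by Park's conditions. Two other definitions differ from his.
\begin{itemize}
\item We impose congruences only between syntomic algebras, so our presentation has fewer relations. Proposition \ref{prop:flat} compares it with congruences between arbitrary finite flat algebras.
\item In \cite[\S3.6]{P}, vanishing to order $\ge r$ means that the fibre over $A/\m^r$ is empty. That condition does not depend on $r$, so it cannot describe the relative groups for all $r$. Part (2) of Theorem \ref{thm:main} is our replacement. Its relations come from d-cycles, whereas those in part (3) come from v-cycles.
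\end{itemize}
We do not treat ramified $A$, or quotients of mixed characteristic in which $p$ is not nilpotent. The second restriction enters only through Lemma \ref{lem:gersten}.

Among earlier results, Elbaz-Vincent--M\"uller-Stach \cite{EVMS} and Kerz \cite{K1} compared Milnor $K$-groups of smooth local algebras with Bloch's higher Chow groups. Krishna--Park \cite{KP} moved cycles in the Milnor range to cycles finite over the base. Elmanto--Morrow \cite{EM} proved that $\KK_n(R)={\rm H}^n_\cM(R,\ZZ(n))$ for every local ring containing a field. For such rings, push-forwards as in Theorem \ref{thm:norm} can also be obtained by combining this with the Gysin maps of Tang \cite{Ta} and Annala--Shin \cite{AS}. Our construction uses cycles instead, and does not require $R$ to contain a field.

\subsection{Outline of the argument}
Park's conditions say that the closure of a cycle avoids a skeleton of the compactified cube (Lemma \ref{lem:skeleton}). This is stable under every local base change between regular local rings.

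Over a base of higher dimension a d-cycle need not be flat. We place it on a relative curve by moving the base point along a line, in a variant of Quillen's trick. On that curve it becomes equivalent to cycles of syntomic algebras. A second curve reduces these to algebras with one generator, and the degree reduction of Bass--Tate and Totaro then leads to graphs.

Two congruent syntomic algebras are pull-backs of one algebra over a smooth scheme, so they define the same element of $\KK_n(A/J)$. The idea of lifting to smooth algebras is taken from \cite{EHKSY}, \cite{LM} and \cite{EM}.

Outside the Milnor range, congruence modulo $t^e$ only detects weights less than $e$ under $t\mapsto\lambda t$, while motivic cohomology has larger weights.

\medskip
\textbf{Conventions.} Throughout, $A$ is a regular local ring with maximal ideal $\m$, residue field $\kappa$ and fraction field $F$, and $X=\Spec A$. We call $A$ \emph{split henselian} if it is a henselian $k$-algebra with $\kappa=k$. Linear combinations have integer coefficients.

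\section{Recollection of some results}

\subsection{Milnor $K$-groups}
For a semilocal ring $R$, let $R(T)$ and $R(T_1,T_2)$ be the localizations of the polynomial rings at the polynomials whose coefficients generate $R$. The improved Milnor $K$-group of Gabber and Kerz \cite{K2} is
$$\KK_n(R)={\rm eq}\big(K^M_n(R(T))\rightrightarrows K^M_n(R(T_1,T_2))\big).$$
Relative groups are kernels of reduction maps. We use the following facts.

\begin{itemize}
\item[(K1)] For local $R$, the map $K_n^M(R)\to\KK_n(R)$ is surjective \cite[Theorem 13]{K2}. If the residue field is infinite, it is bijective \cite[Proposition 10]{K2}. For a proper ideal $I$, the group $K_n^M(R,I)$ is generated by the symbols with an entry in $1+I$ \cite[Lemma 1.3.1]{KS}.
\item[(K2)] If $A$ contains a field and $\kappa$ is infinite, then $K^M_n(A)\to K^M_n(F)$ is injective \cite{K1}, \cite[Proposition 10]{K2}.
\item[(K3)] If $A$ is $p$-henselian and ind-smooth over $\ZZ_p$, and $\kappa$ is infinite, then $K^M_n(A)/p^s\to K^M_n(F)/p^s$ is injective. Indeed, the source injects into ${\rm H}^n_{\text{\'et}}(A[1/p],\mu_{p^s}^{\otimes n})$ by \cite[Theorem 0.1]{LM}. That group injects into the cohomology of $F$ by a theorem of Gabber recalled in \cite{LM}.
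\item[(K4)] For a field $F$, the rule $z\mapsto{\rm N}_{F(z)/F}\{y_1(z),\dots,y_n(z)\}$ is an isomorphism $\phi:\CH^n(F,n)\to K^M_n(F)$ \cite{NS}, \cite{To}.
\end{itemize}

We also use Popescu's theorem \cite{Po}: a regular homomorphism of noetherian rings is a filtered colimit of smooth ones.

\begin{lem}\label{lem:gersten}
Let $A$ be unramified with $\kappa$ infinite. Let $A\to R$ be a local homomorphism such that $R_{\rm red}$ contains a field. If $x\in K^M_n(A)$ vanishes in $K^M_n(F)$, then it vanishes in $K^M_n(R)$.
\end{lem}

\begin{proof}
By (K2) we may assume that $A$ has mixed characteristic and $R=A/p^s$. The $p$-adic completion of $A$ is regular local and ind-smooth over $\ZZ_p$. By (K3), we have $x=p^sy$ in $K^M_n(R)$ for some $y$.

Specialization at the valuation $(p)$ shows that $x$ vanishes in $K_n^M({\rm Frac}(A/p))$. This group has no $p$-torsion \cite{Iz}, and it contains $K_n^M(A/p)$ by (K2). Hence $y\in K^M_n(R,pR)$. That group is killed by $p^s$, by (K1) and the same property of $1+pR$.
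\end{proof}

\subsection{Syntomic pairs}
A \emph{pair} $(B;b)$ over a ring consists of a finite algebra $B$ and a tuple $b\in(B^\times)^n$. It is flat, or syntomic, if $B$ is. It \emph{vanishes along} an ideal $I$ if some $b_i$ lies in $1+IB$.

Let $U_d$ be the $\ZZ$-scheme of syntomic commutative algebra structures on the free module of rank $d$. It is open in an affine scheme of finite type. Let $Y_d\to U_d$ be the spectrum of the universal algebra. Syntomic pairs of rank $d$ with a basis are classified by an open subscheme $U_{d,n}$ of $U_d\times\mathbb A^{dn}$. The next lemma is well known; see \cite{EHKSY}.

\begin{lem}\label{lem:smooth}
The schemes $U_d$, $Y_d$ and $U_{d,n}$ are smooth over $\ZZ$.
\end{lem}

\begin{proof}
We check the lifting criterion for a surjection $R'\to R$ of Artin local rings. Each local factor of a finite syntomic $R$-algebra is a localization of some $R[x_1,\dots,x_m]/(g_1,\dots,g_m)$. Lifting the $g_i$ gives a finite syntomic lift, and a basis lifts as well. If a section $a\in R^m$ is given, lift it to $a'$ and subtract from each lifted equation its value at $a'$.
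\end{proof}

\section{d-cycles, v-cycles and congruence modulo an ideal}\label{sec:cycles}

\subsection{The skeleton condition}
Put $\bs=\PP^1$ and $\square=\PP^1\setminus\{1\}$. A face of $\bs^n$ is given by setting some of the coordinates $y_i$ equal to $0$ or $\infty$. Let $\Sigma_q\subset\bs^n_X$ be the union of the $X\times\Phi$ over the faces $\Phi$ of dimension $<q$.

\begin{defn}[after \cite{P}]
An integral closed $Z\subset\square^n_X$ of codimension $q$ is a \emph{d-cycle} if its closure $\overline Z\subset\bs^n_X$ meets $\Phi_X$ and $\Phi_\kappa$ properly for every face $\Phi$. It is a \emph{v-cycle} if moreover $Z_\kappa=\emptyset$.

Modulo degenerate cycles, and with $\partial=\sum_i(-1)^i(\partial_i^\infty-\partial_i^0)$, these generate complexes $z^q_\rv(X,\bullet)\subset z^q_\rd(X,\bullet)$. Their homology groups are $\CH^q_\rv(X,n)$ and $\CH^q_\rd(X,n)$.
\end{defn}

\begin{lem}\label{lem:skeleton}
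Let $W\subset\bs^n_X$ be closed and disjoint from $\Sigma_q$. Then $W\cap\Phi_x$ has codimension $\ge q$ in $\Phi_x$ for every face $\Phi$ and every $x\in X$. Consequently an integral $Z$ of codimension $q$ is a d-cycle if and only if $\overline Z\cap\Sigma_q=\emptyset$, and it then dominates $X$.
\end{lem}

\begin{proof}
On a closed subvariety $V\subset(\PP^1)^r$ of positive dimension, some coordinate is nonconstant. Its zero set is nonempty of dimension $\dim V-1$. By induction $V$ meets a face of dimension $r-\dim V$. This gives the first assertion.

The codimension of a point of $\Phi_X$ above $x$ is $\dim A_x$ plus its codimension in $\Phi_x$. So avoiding $\Sigma_q$ implies both intersection conditions and dominance. Conversely, for a d-cycle the closed set $\overline Z\cap\Sigma_q$ is proper over $X$ with empty closed fibre, hence empty.
\end{proof}

Thus $z^q_\rd(X,\bullet)$ is a subcomplex of $z^q(F,\bullet)$, and boundaries can be computed over $F$. Also $z^n_\rd(X,n-1)=0$. Push-forward along a finite surjection of regular local schemes preserves d-cycles and v-cycles.

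\subsection{Pull-backs}
Let $P$ be a perfect complex on $\bs^n_X$ whose support avoids $\Sigma_q$. Define $\cyc(P)\in z^q_\rd(X,n)$ as the alternating sum of the codimension $q$ cycles of its cohomology sheaves, restricted to $\square^n_X$. The following is a form of the pull-back of relative cycles of Suslin--Voevodsky \cite{SV}.

\begin{lem}\label{lem:pullback}
A local homomorphism $g:A\to A'$ of regular local rings induces a unique map of complexes $g^*:z^q_\rd(X,\bullet)\to z^q_\rd(\Spec A',\bullet)$ such that
$$g^*\cyc(P)=\cyc(Lg^*P).$$
It is functorial and preserves v-cycles.

If $A$ is a filtered colimit of regular local rings $A_\alpha$ along local homomorphisms, then every d-cycle (resp.\ v-cycle) is the pull-back of one over some $A_\alpha$.
\end{lem}

\begin{proof}
Put $g^*Z=\cyc(Lg^*\cO_{\overline Z})$ for integral $Z$. By d\'evissage it suffices to check the formula for $P=\cO_W$ with $W$ integral. If $W$ misses $\square^n_X$, both sides vanish. If it meets $\square^n_X$ and has codimension $q$, the formula is the definition.

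Suppose $W$ has codimension $>q$, and let $x\in X$ be the image of the generic point of $\Spec A'$. The right side is obtained by a field extension from the cycle of $\cO_W\otimes^L_A\kappa(x)$. Its coefficient at a point $\xi$ of codimension $q$ in $\square^n_x$ is the Euler characteristic of the Koszul complex of $\cO_{W,\xi}$ on a regular system of parameters of $A_x$. Since $\dim\cO_{W,\xi}<\dim A_x$, this is zero \cite[IV.A]{Se}.

The same d\'evissage over $F$ shows that $\partial_i^\epsilon\cyc(P)$ is the cycle of the derived restriction of $P$ to $\{y_i=\epsilon\}$. Hence $g^*$ commutes with faces. It preserves degenerate cycles because $Lg^*$ commutes with pull-back along projections. It preserves v-cycles because the support of $Lg^*P$ is the inverse image of that of $P$.

Finally, $\cO_{\overline Z}$ descends to a perfect complex $P_\alpha$, whose restriction to $\Sigma_q$ is acyclic for large $\alpha$ \cite[3.20]{TT}. If $Z$ is a v-cycle, the support of $P_\alpha$ misses the closed fibre of $\square^n$, since this can be checked after a field extension.
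\end{proof}

\subsection{The congruence}
For a pair $(B;b)$ over $A$, let $[B;b]\in z^n_\rd(X,n)$ be the cycle of the direct image of $\cO_{\Spec B}$ under $b:\Spec B\to\bs^n_X$. We also write $[\Spec B;b]$. It depends only on the generic fibre of the pair, and it is zero if some $b_i=1$. If $B$ or $g$ is flat, then $g^*[B;b]=[B\otimes_AA';b]$. The cycles $[a]=[A;a]$ are the \emph{graphs}.

By Lemma \ref{lem:skeleton}, the closure of an integral $Z\in z_\rd^n(X,n)$ is finite over $X$ and avoids all proper faces. So $Z=[B;b]$ for a domain $B\supset A$.

\begin{defn}
Let $J\subset\m$ be an ideal. Two pairs are \emph{congruent modulo $J$} if their base changes to $A/J$ are isomorphic. Let $\cM_J$ be the group generated by the differences $[B;b]-[B';b']$ of congruent syntomic pairs. Define $\cM_{J,\rv}$ in the same way, using only pairs for which some $b_i$ takes the value $1$ at each closed point. Set
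$$\CH^n_\rd(X/J,n)=\frac{z^n_\rd(X,n)}{\partial z^n_\rd(X,n+1)+\cM_J},\qquad
\CH^n_\rv(X/J,n)=\frac{z^n_\rv(X,n)}{\partial z^n_\rv(X,n+1)+\cM_{J,\rv}}.$$
\end{defn}

The next lemma deals with small residue fields.

\begin{lem}\label{lem:special}
Let $Z\in z^n_\rd(X,n)$ and $I\subset\m$. Suppose that over $A(T)$ the cycle $Z$ is homologous to a combination of graphs vanishing along $I$. Then $Z$ is homologous to a combination of cycles of \'etale pairs vanishing along $I$.
\end{lem}

\begin{proof}
Write $Z-\sum m_j[a^{(j)}]=\partial W$ over $A(T)$. The closure of the support of $W$ over $A[T]$ meets the skeleton above a closed subset of $\Spec A[T]$ not containing $\m A[T]$. So for all but finitely many maximal ideals $\mathfrak n\supset\m$, the identity holds between d-cycles over $A[T]_{\mathfrak n}$, and each $a^{(j)}$ is a tuple of units there that vanishes along $I$.

Take such an $\mathfrak n=(\m,h)$, where $h$ is monic with irreducible separable reduction. Pull back to the finite \'etale local algebra $A'=A[T]/(h)$ and push forward to $A$. We find that $(\deg h)Z$ is homologous to $\sum m_j[A';a^{(j)}]$. If $\kappa$ is infinite, take $\deg h=1$. If $\kappa$ is finite, use two large consecutive degrees.
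\end{proof}

\section{The graph maps}

\subsection{Relations from curves}
Let $C$ be a projective $A$-scheme with fibres of dimension $\le1$. A \emph{fraction} $f_i=s_i/s_i'$ on $C$ is given by two sections of a line bundle. We require that they are nonzerodivisors on $C_F$ and that their zero schemes $D_i,D_i'$ are finite over $A$. Fractions $f_0,\dots,f_n$ are \emph{disjoint} if the sets $D_i\cup D_i'$ are pairwise disjoint. We allow $D_i$ to meet $D_i'$. Write $\widehat f_i$ for the tuple $(f_j)_{j\ne i}$.

\begin{lem}\label{lem:recip}
For disjoint fractions $f_0,\dots,f_n$ we have
$$\sum_{i=0}^n(-1)^i\big([D_i;\widehat f_i]-[D'_i;\widehat f_i]\big)=0\quad\text{in }\CH^n_\rd(X,n).$$
This holds in $\CH^n_\rv(X,n)$ if at each point of $C_\kappa$ we have $s_i=s_i'\ne0$ for some $i$.
\end{lem}

\begin{proof}
Push the $1$-cycle of $C_F$ forward along the rational map $(f_0,\dots,f_n)$, and restrict it to $\square^{n+1}_F$. The resulting cycle $W$ has the stated boundary, because the divisor of $f_i$ on $C_F$ is $[D_{i,F}]-[D'_{i,F}]$. A component on which some $f_i$ is identically $1$ contributes zero to both sides.

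The closure of $W$ lies in the image of the proper $A$-scheme defined in $C\times\bs^{n+1}$ by the homogenized equations $s_i'y_i=s_i$. At any point of this scheme at most one $y_i$ is $0$ or $\infty$. So $W$ is a d-cycle by Lemma \ref{lem:skeleton}. Under the last hypothesis, some $y_i$ equals $1$ at each point of the closed fibre, so $W$ is a v-cycle.
\end{proof}

In the rest of this section $x$ is the coordinate of $\PP^1$. We display only the entries that vary. The others are constant fractions, which do not affect the formulas.

\begin{lem}\label{lem:linear}
For a finite $A$-algebra $B$, the class of $[B;b]$ in $\CH^n_\rd(X,n)$ is multilinear and antisymmetric in $b$. In $\CH^n_\rv(X,n)$, antisymmetry holds for tuples with an entry in $1+{\rm rad}(B)$. Multilinearity holds there for tuples with such an entry in a fixed position.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:recip} on $\PP^1_B$ to
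$$\Big(x,\ \frac{(x-a)(x-a')}{(x-aa')(x-1)}\Big)\qquad\text{and}\qquad\Big(x,\ c,\ \frac{x-a}{x-1}\Big).$$
This gives $[B;aa']=[B;a]+[B;a']$ and $[B;c,a]+[B;a,c]=0$.

These are v-relations if a constant entry lies in $1+{\rm rad}(B)$. That covers antisymmetry, since $a$ and $c$ can be interchanged. If $a,a'\in1+{\rm rad}(B)$, the second fraction of the first tuple equals $1$ on the closed fibre away from $x=1$. So the first relation is again a v-relation.
\end{proof}

\subsection{The Steinberg relation}
The closure of Totaro's curve $(x,1-x,\frac{a-x}{1-x})$ meets faces of codimension two, so that curve is not a d-cycle. We use instead the five-term identity, in the form found in \cite{Su}.

\begin{lem}\label{lem:five}
Suppose $\kappa$ is infinite. Let $\beta$ be an antisymmetric bilinear map from $A^\times\times A^\times$ to an abelian group. Put $\St(a)=\beta(a,1-a)$ when $a$ and $1-a$ are units. Suppose that, for every unit $c$, the difference $\chi(c)=\St(ca)-\St(a)$ is independent of $a$. Then $\St=0$.
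\end{lem}

\begin{proof}
Taking $a$ general shows that $\chi$ is a homomorphism. Given $w$, choose $a$ such that $\St(a)$ and $\St(wa)$ are defined, and put $u=(1-a)/(1-wa)$. Then
$$1-wu=\frac{1-w}{1-wa}=\frac{1-u}{a}.$$
Therefore
\begin{align*}
\St(wu)&=\St(w)-\beta(w,1-wa)+\St(u)+\beta(a,u)\\
&=\St(w)+\St(u)+\St(a)-\St(wa).
\end{align*}
This says that $\St(w)=2\chi(w)$. Substituting in the definition of $\chi$ gives $\chi=2\chi$. So $\chi=0$ and $\St=0$.
\end{proof}

\begin{prop}\label{prop:graph}
Suppose $\kappa$ is infinite.
\begin{enumerate}
\item There is a homomorphism $gr:K^M_n(A)\to\CH^n_\rd(X,n)$ with $gr\{a\}=[a]$.
\item If $A$ is split henselian, there is a homomorphism $gr_\rv:K_n^M(A)\to\CH^n_\rv(X,n)$ with $gr_\rv\{a\}=[a]$ whenever some $a_i\in1+\m$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Suppose that $a,b,ca,cb$ have residues different from $0$ and $1$. Apply Lemma \ref{lem:recip} to $\big(\frac{x-a}{x-b},x,\frac{1-cx}{1-x}\big)$. We get
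$$\Big[a,\frac{1-ca}{1-a}\Big]-\Big[b,\frac{1-cb}{1-b}\Big]+\Big[\frac{1-ca}{1-cb},\frac1c\Big]=0.$$
By Lemma \ref{lem:linear} this reads $\St(ca)-\St(a)=\St(cb)-\St(b)$. Now apply Lemma \ref{lem:five}.

(2) Let $\bar a\in k\subset A$ be the residue of $a$. We have $A^\times=k^\times\times(1+\m)$. By Lemma \ref{lem:linear}, there is a unique multilinear map $gr_\rv$ that is zero on $(k^\times)^n$ and equals $[a]$ on tuples with an entry in $1+\m$. It is antisymmetric.

For the Steinberg relation we may assume that each undisplayed entry lies in $k^\times$ or in $1+\m$. If one lies in $1+\m$, all relations used in (1) are v-relations. Suppose all lie in $k^\times$. Lemma \ref{lem:recip} for $\big(\frac{x-a}{x-\bar a},\frac x{\bar a},\frac{1-cx}{1-x}\big)$ gives the v-relation
$$\Big[\frac a{\bar a},\frac{1-ca}{1-a}\Big]+\Big[\frac{1-ca}{1-c\bar a},\frac1{c\bar a}\Big]-\Big[\frac{1-a}{1-\bar a},\frac1{\bar a}\Big]=0.$$
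For $\beta=gr_\rv$ this reads $\St(ca)-\St(a)=\St(c\bar a)$. Taking $c\in k^\times$ shows that $\St(a)$ depends only on $a/\bar a$. Hence, for any $c$, the right side depends only on $c$. Lemma \ref{lem:five} applies.
\end{proof}

\section{The presentations}

\subsection{Reduction of syntomic pairs}
In this subsection $\kappa$ is infinite.

\begin{lem}\label{lem:move}
Let $C$ be a projective $A$-scheme with fibres of dimension $\le1$. Let $C^\circ\subset C$ be an open subscheme, syntomic of relative dimension one, that contains all but finitely many points of $C_\kappa$. Let $D\subset C$ be closed and finite over $A$, and let $b\in(\cO(D)^\times)^n$.
\begin{enumerate}
\item There are disjoint fractions $f_1,\dots,f_n$ with $f_i|_D=b_i$, such that $D_i$ and $D_i'$ are syntomic over $A$ and lie in $C^\circ\setminus D$.
\item Suppose $D$ is the zero scheme of a section $\sigma$ of a line bundle $L$, and $\sigma$ is a nonzerodivisor on $C_F$. Then $[D;b]$ is homologous to a combination of cycles of syntomic pairs $(E;c)$ with $E\subset C^\circ$.
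\item If moreover $(D;b)$ vanishes along $\m$, then {\rm (2)} holds in $\CH^n_\rv(X,n)$ with all $(E;c)$ vanishing along $\m$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a finite set $\Xi$ of closed points that contains $C_\kappa\setminus C^\circ$ and $D_\kappa$, and meets each irreducible component of $C_\kappa$. Suppose a section of a line bundle vanishes nowhere on $\Xi$. Its zero scheme is proper, with finite closed fibre contained in $C^\circ\setminus D$. It is therefore finite and lies in $C^\circ\setminus D$. Since the fibres of $C^\circ$ are Cohen--Macaulay, it is a relative Cartier divisor, and so is syntomic.

For $N\gg0$, sections of $\cO(N)$ can be prescribed on any given closed subscheme finite over $A$.

(1) Successively choose $s_i,s_i'$, vanishing nowhere on $\Xi$, with $s_i=b_is_i'$ on $D$. After each step, add the closed points of $D_i\cup D_i'$ to $\Xi$.

(2) Continue by choosing sections $\tau$ of $L^{-1}(N)$ and $s_0'$ of $\cO(N)$ that vanish nowhere on $\Xi$. Put $s_0=\sigma\tau$. Then $D_0=D\sqcup V(\tau)$, and Lemma \ref{lem:recip} gives the assertion.

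(3) By antisymmetry we may assume $b_1-1=\sum m_jc_j$ with $m_j\in\m$. Choose $s_1=s_1'+\sum m_je_j$, where $e_j$ extends $c_js_1'|_D$. Then $s_1=s_1'$ on $C_\kappa$. In the last step require also $s_0'=s_0$ on $D_1'$. On $C_\kappa$ we have $f_1=1$ outside $D_1'$ and $f_0=1$ on $D_1'$, so we obtain a v-relation. The terms on $D_1$ and $D_1'$ have the entry $f_0\equiv1$ modulo $\m$. All other terms have the entry $f_1\equiv1$ modulo $\m$.
\end{proof}

\begin{prop}\label{prop:syntomic}
The cycle of a syntomic pair $(B;b)$ is homologous to a combination of graphs. If $A$ is split henselian and the pair vanishes along $\m$, this holds in $\CH^n_\rv(X,n)$ with graphs vanishing along $\m$.
\end{prop}

\begin{proof}
\emph{Step 1: reduction to one generator.} Embed $D=\Spec B$ in $\PP^m_A$ with $m\ge2$, and let $\mathcal I$ be its ideal sheaf. It is locally generated by $m$ elements. For $N\gg0$ the sections of $\mathcal I_\kappa(N)$ generate that sheaf, lift to $\mathcal I(N)$, and define an immersion of $\PP^m_\kappa\setminus D_\kappa$.

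By Bertini's theorem, $m-1$ general sections cut out a smooth curve outside $D_\kappa$. They are also part of a minimal system of generators at each point of $D_\kappa$. Their lifts define a syntomic curve $C$ on which $D$ is a relative Cartier divisor.

Apply Lemma \ref{lem:move}, with $C^\circ$ the smooth locus. Each resulting $E$ lies on a smooth curve, so $\cO(E)\otimes_A\overline\kappa$ is generated by one element. Being a generator is an open condition and $\kappa$ is infinite. By Nakayama's lemma $\cO(E)\simeq A[x]/(f)$ with $f$ monic.

\emph{Step 2: induction on the degree.} Let $B=A[x]/(f)$ with $f$ monic of degree $d\ge2$. Identify $B$ with the polynomials of degree $\le d-1$, that is, with ${\rm H}^0(\PP^1_A,\cO(d-1))$.

Choose successively $s_i'\in B$, and put $s_i=b_is_i'\in B$. We require that neither section vanishes at $\infty$, at a zero of $f$, or at a zero of an earlier section, on the closed fibre. This is possible: multiplication by $b_i$ is an automorphism of $B_\kappa$, so we only exclude finitely many proper subspaces of $B_\kappa$.

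Take $f_0=f$, with pole divisor $d\cdot\infty$. Lemma \ref{lem:recip} on $\PP^1_A$ expresses $[B;b]$ through a multiple of a graph and pairs of degree $d-1$ with one generator.

\emph{Step 3: the v-version of Step 2.} We may assume $b_1\in1+\m B$. Take $s_1'=\prod_{j=1}^{d-1}(x-a_j')$, with distinct $a_j'\in k$ at which $f$ is a unit. Then $s_1\equiv s_1'$ modulo $\m$, so $s_1$ splits by Hensel's lemma. By Lemma \ref{lem:linear} we may therefore assume that $b_1$ is the restriction of
$$f_1=u\,\frac{x-a}{x-a'},\qquad u\in1+\m,\quad a\equiv a'\bmod\m.$$
Take $f_0=f/f(a')$, and choose $f_2,\dots,f_n$ as in Step 2. On the closed fibre $f_1=1$ away from $a'$, and $f_0=1$ at $a'$. So we obtain a v-relation. Each of its terms has $f_0$ or $f_1$ as an entry congruent to $1$ modulo $\m$, and the induction proceeds.
\end{proof}

\subsection{Reduction of arbitrary cycles}
We use the following construction. Let $V$ be a field or $\ZZ_{(p)}$. Let $A$ be the local ring of a smooth $V$-scheme at a point of its closed fibre. \'Etale coordinates $t=(t_1,\dots,t_d)\in A^d$ define a map $X\to\mathbb A^d_V\subset\PP^d_V$.

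Let $B\supset A$ be a normal domain finite over $A$, and let $\pi:Y\to\PP^d_V$ be the normalization in ${\rm Frac}(B)$. It is finite, and it has two properties.
\begin{itemize}
\item[(a)] $\Spec B$ is a connected component of $Y\times_{\PP^d}X$. Indeed, this product is normal and finite over $X$. Since $F$ is separable over the function field of $\PP^d_V$, its generic fibre has $\Spec{\rm Frac}(B)$ as a component.
\item[(b)] The open set $\Omega\subset\PP^d_V$ above which $\pi$ is syntomic contains all points of codimension $\le1$. Above the local ring of such a point, $\pi$ is a finite flat map of regular schemes.
\end{itemize}

\begin{prop}\label{prop:gen}
Let $A$ be unramified and $Z\in z^n_\rd(X,n)$. Over $A(T)$, the cycle $Z$ is homologous to a combination of graphs.
\end{prop}

\begin{proof}
For the appropriate $V\in\{\QQ,\mathbb F_p,\ZZ_{(p)}\}$ the map $V\to A$ is regular. By Popescu's theorem and Lemma \ref{lem:pullback}, we may assume that $A$ is a local ring of a smooth $V$-scheme. Replace $A$ by $A(T)$, so that $\kappa$ is infinite. We may assume $Z=[B;b]$ with $B$ a normal domain, since normalization is finite here and does not change the cycle.

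Form $\pi$ and $\Omega$ as above. If $d=0$, then $B$ is syntomic and Proposition \ref{prop:syntomic} applies. Otherwise, note that $\Omega$ is dense in the closed fibre by (b). Choose $c\in A^d$ whose reduction lies in $\Omega(\kappa)$ and differs from that of $t$. Define
$$\lambda:\PP^1_A\to\PP^d_V,\qquad(x_0:x_1)\mapsto(x_0+x_1:x_0t+x_1c).$$
Let $C=\PP^1_A\times_{\PP^d}Y$, and let $C^\circ$ be the inverse image of $\Omega$. Then $C$ is finite over $\PP^1_A$. The open set $C^\circ$ is syntomic of relative dimension one and omits only finitely many points of $C_\kappa$.

The zero scheme of $x_1$ on $C$ is $D=Y\times_{\PP^d}X$. Its generic fibre lies in $C^\circ$, so $x_1$ is a nonzerodivisor on $C_F$. Using (a), extend $b$ by $1$ on the other components of $D$. Then $Z=[D;b]$. Lemma \ref{lem:move} and Proposition \ref{prop:syntomic} finish the proof.
\end{proof}

For v-cycles we move the base point towards the closed point.

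\begin{prop}\label{prop:genv}
If $A$ is split henselian and $k$ is infinite, then $\CH^n_\rv(X,n)$ is generated by the graphs vanishing along $\m$.
\end{prop}

\begin{proof}
For $k'/k$ finite, $A\otimes_kk'$ is local with maximal ideal generated by $\m$, hence regular. So $k\to A$ is regular. By Popescu's theorem and Lemma \ref{lem:pullback}, we may assume that $A=A_d$ is the henselization of $k[t_1,\dots,t_d]$ at the origin.

We use induction on $d$. For $d=0$ there are no nonzero v-cycles. For $d>0$, let $Z=[B;b]$ be an integral v-cycle, with $B$ normal. The ring $B$ is local, and we may assume that $b_1$ has residue $1$.

Descend $B$ to an \'etale neighbourhood of the origin and form $\pi:Y\to\PP^d_k$. By (a), $B$ is the henselization of $Y$ at a point $y$ above the origin. After a linear change of coordinates, the $t_d$-axis meets $\Omega$. Define $C$ and $C^\circ$ as in the previous proof, using the line
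$$\lambda(x)=(t_1,\dots,t_{d-1},x).$$
By (b), $f_0=(x-t_d)/x$ is a fraction on $C$.

The closed subscheme $E\subset C$ given by $x(x-t_d)=0$ is finite over $A$. Its component at $y$ is henselian, so the map from this component to $Y$ factors uniquely through $\Spec B$. Let $\tilde b$ be the pull-back of $b$ on this component, and $1$ on the others.

Then $[D_0;\tilde b]=Z$. The cycle $[D_0';\tilde b]$ is the pull-back of the v-cycle $[B/t_dB;b]$ along the flat map $A_{d-1}\to A_d$, so the induction hypothesis applies to it.

Extend $\tilde b$ to fractions $f_1,\dots,f_n$ by Lemma \ref{lem:move}(1), applied to $E$. On $C_\kappa$ we have $f_0=1$ outside $E$, and $f_1$ takes the value $1$ at the points of $E$. So Lemma \ref{lem:recip} gives a v-relation. Its remaining terms come from syntomic pairs with the entry $f_0\equiv1$ modulo $\m$. Proposition \ref{prop:syntomic} applies to them.
\end{proof}

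\subsection{The regulator and the comparison isomorphisms}
For $Z\in z^n_\rd(X,n)$, write $\phi(Z)\in K^M_n(F)$ for the class of its generic fibre under (K4).

\begin{prop}\label{prop:psi}
Let $A$ be unramified, and let $A\to R$ be a local homomorphism such that $R_{\rm red}$ contains a field. There is a homomorphism $\psi_R:\CH^n_\rd(X,n)\to\KK_n(R)$ with the following properties.
\begin{enumerate}
\item $\psi_R[a]=\{a\}$.
\item It is compatible with local homomorphisms $R\to R'$. For a local homomorphism $g:A_0\to A$ from an unramified regular local ring, $\psi_R(g^*Z)=\psi_R(Z)$.
\item $\psi_R(Z)$ depends only on $\phi(Z)$.
\end{enumerate}
\end{prop}

\begin{proof}
By Propositions \ref{prop:graph} and \ref{prop:gen}, over $A(T)$ we have $Z=gr(x)$ for some $x\in K^M_n(A(T))$. Let $\psi_R(Z)$ be the image of $x$ in $K^M_n(R(T))$.

The image of $x$ in $K^M_n(F(T))$ is that of $\phi(Z)$. By Lemma \ref{lem:gersten}, $\psi_R$ is therefore well defined and satisfies (3). The two images of $x$ in $K_n^M(A(T_1,T_2))$ agree over the fraction field. The same lemma then shows that $\psi_R(Z)\in\KK_n(R)$. Properties (1) and (2) follow from the definition and Lemma \ref{lem:pullback}.
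\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $R=A/J$. We first show that $\psi_R$ kills $\cM_J$. Let $(B;b)$ and $(B';b')$ be congruent syntomic pairs of rank $d$. Choose bases that correspond modulo $J$. We obtain two maps $X\to U_{d,n}$ that agree on $\Spec R$.

Let $A_0$ be the local ring at the common image of the closed point. It is unramified regular by Lemma \ref{lem:smooth}. We have local homomorphisms $g,g':A_0\to A$ with the same composite to $R$. If $Z_0$ is the cycle of the universal pair, then
$$\psi_R[B;b]=\psi_R(g^*Z_0)=\psi_R(Z_0)=\psi_R(g'^*Z_0)=\psi_R[B';b'].$$
So $\psi_R$ induces a map $\CH^n_\rd(X/J,n)\to\KK_n(R)$. It is surjective by (K1).

Let $J\subset I\subset\m$, and suppose that $\psi_{A/I}(Z)=0$. Then the element $x$ in the proof of Proposition \ref{prop:psi} lies in $K^M_n(A(T),IA(T))$. By (K1) and Lemma \ref{lem:special}, $Z$ is homologous to a combination of cycles of \'etale pairs vanishing along $I$.

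Conversely, a syntomic pair vanishing along $I$ is congruent modulo $I$ to a pair with an entry $1$. Its cycle therefore lies in $\cM_I$ and is killed by $\psi_{A/I}$. Taking $I=J$ proves injectivity, hence (1). General $I$ then gives (2).

For (3), consider $\psi_R$ on $\CH^n_\rv(X/J,n)$. A v-cycle pulls back to zero over $k$, so the image lies in $\KK_n(R,\m/J)$. By (2) it is the whole of this group.

Suppose $k$ is infinite. By (K1), $gr_\rv$ induces a map $K^M_n(R)\to\CH^n_\rv(X/J,n)$. By Proposition \ref{prop:genv}, $gr_\rv\circ\psi_R$ is the identity. So $\psi_R$ is injective.

Suppose $k$ is finite and $\psi_R(Z)=0$. For a prime $\ell$, let $k_\infty$ be the $\ZZ_\ell$-extension of $k$. The ring $A\otimes_kk_\infty$ is regular local and split henselian, so the class of $Z$ vanishes over it. This relation involves finitely many cycles and pairs, and so holds over a finite subextension. Pushing forward shows that a power of $\ell$ kills the class of $Z$. Using two primes, that class is zero.
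\end{proof}

\subsection{Congruences between flat pairs}

\begin{prop}\label{prop:flat}
Suppose $A$ contains a field. Let $(B;b)$ and $(B';b')$ be flat pairs congruent modulo $J$. Then $(n-1)!$ kills $\delta=[B;b]-[B';b']\in\CH^n_\rd(X/J,n)$. If $A/J$ is Artin and $(n-1)!\in A^\times$, then $\delta=0$.
\end{prop}

\begin{proof}
It suffices to prove the assertions for $\psi_{A/J}(\delta)$. After replacing $A$ by $A(T)$, we have $[B;b]=gr(x)$ with $x\in K_n^M(A)$.

In Quillen's $K_n(A)$, the image of $x$ is the transfer of $\{b\}$. Indeed this holds over $F$, by d\'evissage and the compatibility of the norm with the transfer, and $K_n(A)\to K_n(F)$ is injective \cite{Pa}. The same applies to $(B';b')$. Finite flat transfers commute with base change, so $\psi_{A/J}(\delta)$ vanishes in $K_n(A/J)$. The kernel of $K^M_n(A/J)\to K_n(A/J)$ is killed by $(n-1)!$ \cite{NS}.

The two cycles have the same pull-back to $\kappa$, so $\psi_{A/J}(\delta)\in K^M_n(A/J,\m/J)$. For Artin $A/J$, this group is $p$-primary torsion in characteristic $p$ by (K1). It is a $\QQ$-vector space in characteristic zero \cite{GT}.
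\end{proof}

So all flat congruences may be imposed in these Artin cases, and in equal characteristic whenever $n\le2$. We make no claim about them in the remaining cases.

\section{The norms for finite syntomic extensions}

\subsection{Construction}
Let $R$ be as in Theorem \ref{thm:norm}, and let $(S;b)$ be a syntomic pair of rank $d$ over $R$. A \emph{lift} consists of a local homomorphism $A\to R$ from an unramified regular local ring, a syntomic pair $(B;\tilde b)$ over $A$, and an identification of its base change with $(S;b)$.

Each basis of $S$ gives a lift over a local ring of $U_{d,n}$. We may \emph{enlarge} a lift by replacing $A$ with a local ring of a polynomial ring over $A$. In this way any finitely many elements of $R$ or $S$ can be lifted. Lifts of units are units.

\begin{lem}\label{lem:nu}
The element $\nu_{S/R}(b)=\psi_R[B;\tilde b]$ is independent of the lift. It defines a homomorphism $\nu_{S/R}:K^M_n(S)\to\KK_n(R)$ that commutes with local base change.
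\end{lem}

\begin{proof}
Choose a basis of $B$. The lift is then pulled back from the lift attached to the induced basis of $S$. By Proposition \ref{prop:psi}(2), the value depends only on that basis of $S$. Two bases of $S$ differ by an element of ${\rm GL}_d(R)$, which lifts after an enlargement. Both bases then come from a single lift, so they give the same value. Compatibility with base change follows.

After an enlargement, a multilinearity or Steinberg relation in $S$ lifts to one in $B$. The element $\phi[B;\tilde b]$ is the sum of the norms of $\{\tilde b\}$ from the residue fields of $B\otimes_A F$, weighted by the lengths of the local rings. It therefore satisfies the relation. Now use Proposition \ref{prop:psi}(3).
\end{proof}

We have $S(T)=S\otimes_RR(T)$, and likewise in two variables. By base change, the map
$$\nu_{S(T)/R(T)}:K^M_n(S(T))\to\KK_n(R(T))=K^M_n(R(T))$$
sends $\KK_n(S)$ into $\KK_n(R)$. This defines ${\rm N}_{S/R}$. In degree zero we take multiplication by $d$.

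\subsection{Properties}

\begin{proof}[Proof of Theorem \ref{thm:norm}]
Base change follows from Lemma \ref{lem:nu}. By passing to $R(T)$, we may check the other properties on symbols.

For $a\in A^\times$, the product with the graph $[a]$ preserves d-cycles and boundaries. Hence $\psi_R([a]\times Z)=\{a\}\psi_R(Z)$, which gives the projection formula. For $n=1$ we have $\phi[B;\tilde b]=\det(\tilde b)$, so Proposition \ref{prop:psi} gives the usual norm. If $R$ is a field, use the lift $A=R$ and (K4).

Next let $A\subset B$ be a finite extension of unramified regular local rings, and let $\pi$ be the corresponding map of spectra. For $S=B\otimes_AR$ and a d-cycle $Z$ over $B$, we claim that
\begin{equation}\label{eq:push}
{\rm N}_{S/R}(\psi_S(Z))=\psi_R(\pi_*Z).
\end{equation}
By Proposition \ref{prop:gen}, after adjoining $T$ we may assume that $Z$ is a graph. The formula is then the definition of $\nu$.

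For transitivity, let $(S';b)$ be a syntomic pair of rank $d'$ over the local ring $S$. Let $H$ be the Weil restriction of $U_{d',n}\times Y_d$ along $Y_d\to U_d$. It is smooth over $U_d$ \cite[7.6]{BLR}. After a choice of bases, the tower defines an $R$-point of $H$. Let $A$ be the local ring at the image of the closed point, and let $A\to B\to B'$ be the universal tower, with its tuple $\tilde b$.

The ring $B$ is local because $S$ is. It is a localization of $Y_d\times_{U_d}H$, so it is unramified regular by Lemma \ref{lem:smooth}. Apply \eqref{eq:push} to the cycle $[B';\tilde b]$ over $B$. Its push-forward is the cycle of the same pair over $A$. Thus ${\rm N}_{S/R}{\rm N}_{S'/S}\{b\}={\rm N}_{S'/R}\{b\}$.
\end{proof}

Formula \eqref{eq:push} also shows that ${\rm N}_{k'_e/k_e}$ is given by push-forward of cycles, as in \cite{P}.

\section{The off-Milnor range}

\subsection{A relation forced by the congruence}
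Let $X=\Spec k[[t]]$ and $e\ge2$. For $\lambda\in k$, the substitution $t\mapsto\lambda t$ gives an endomorphism $\sigma_\lambda$ of $z^q_\rd(X,\bullet)$ by Lemma \ref{lem:pullback}.

Consider coherent algebras $\mathcal A,\mathcal A'$ on $\bs^n_X$ that are flat over $X$, supported away from $\Sigma_q$, and isomorphic modulo $t^e$. Let $\cM$ be any subcomplex of $z^q_\rd(X,\bullet)$ that contains all differences $\cyc(\mathcal A)-\cyc(\mathcal A')$ and is stable under $\sigma_\lambda$ for $\lambda\ne0$. Park's relation \cite[\S3.7]{P} has both properties. Write $Q_n$ for the $n$-th homology of $z^q_\rd(X,\bullet)/\cM$.

The next lemma is modelled on the action of Witt vectors on relative $K$-groups, due to Bloch and Stienstra.

\begin{lem}\label{lem:witt}
Let $\Lambda,\Lambda'$ be finite multisets in $k$ such that
$$\prod_{\lambda\in\Lambda}(s-\lambda t)\equiv\prod_{\lambda\in\Lambda'}(s-\lambda t)\bmod t^e.$$
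Then $\sum_{\Lambda}\sigma_\lambda Z-\sum_{\Lambda'}\sigma_\lambda Z\in\cM$ for every d-cycle $Z$.
\end{lem}

\begin{proof}
Let $Z$ be integral, and regard $\overline Z$ as a flat scheme over $k[[s]]$. The ring $B_\Lambda=k[[s,t]]/\prod_\Lambda(s-\lambda t)$ is finite free over $k[[t]]$. Let $\mathcal A_\Lambda$ be the direct image on $\bs^n_X$ of $\cO_{\overline Z}\otimes_{k[[s]]}B_\Lambda$. It is a coherent algebra, flat over $X$.

Filter $B_\Lambda$ with quotients $k[[s,t]]/(s-\lambda t)$. By flatness, $\mathcal A_\Lambda$ is filtered by the pull-backs of $\cO_{\overline Z}$ along $s\mapsto\lambda t$. So its support avoids $\Sigma_q$, and $\cyc(\mathcal A_\Lambda)=\sum_\Lambda\sigma_\lambda Z$. By hypothesis $\mathcal A_\Lambda$ and $\mathcal A_{\Lambda'}$ agree modulo $t^e$.
\end{proof}

\subsection{Comparison with motivic cohomology}
Let $\widetilde{\rm H}^i(q)$ be the kernel of ${\rm H}^i_\cM(k_e,\ZZ(q))\to{\rm H}^i_\cM(k,\ZZ(q))$. It is a direct summand, compatibly with all $\sigma_\lambda$.

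\begin{thm}\label{thm:off2}
\begin{enumerate}
\item Suppose $k$ has characteristic zero and $n>q$. Every homomorphism $Q_n\to\widetilde{\rm H}^{2q-n}(q)$ that commutes with $\sigma_\lambda$ for all $\lambda\in\QQ^\times$ is zero.
\item Suppose $k$ is perfect of characteristic $p$, $e$ is not a power of $p$, and $q\ge p$. If $\cM$ is stable under $\sigma_0$, then the kernel of $\sigma_0$ on $Q_{2q-1}$ admits no surjection onto $\widetilde{\rm H}^1(q)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Put
$$\Theta=\sum_{j=0}^e(-1)^{e-j}\binom ej\sigma_{j+1},\qquad\theta_w=\sum_{j=0}^e(-1)^{e-j}\binom ej(j+1)^w.$$
The number $\theta_w$ is the $e$-th finite difference of $x^w$ at $1$. It is zero for $0\le w<e$ and positive for $w\ge e$. The positive and negative terms of $\Theta$ thus give two multisets with equal power sums in degrees $<e$. By Newton's identities Lemma \ref{lem:witt} applies, so $\Theta=0$ on $Q_n$.

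By \cite[\S1.2]{EM} (see also \cite[\S3]{Bo}), $\widetilde{\rm H}^i(q)$ is the cohomology in degree $i-1$ of the part of positive $t$-weight of the truncated derived de Rham complex $L\Omega^{<q}_{k_e/\QQ}$. On weight $w$, the operator $\Theta$ acts by $\theta_w$.

In weights $0<w<e$ we may replace $k_e$ by $k[t]$. There the Poincar\'e lemma shows that the cohomology is concentrated in degree $q-1$. So for $i<q$ only weights $w\ge e$ occur, and $\Theta$ is invertible on $\widetilde{\rm H}^i(q)$. This proves (1).

(2) Let $p^r$ be the least power of $p$ with $p^r\ge e$. Since $(s-t)^{p^r}\equiv s^{p^r}$ modulo $t^e$, Lemma \ref{lem:witt} shows that $p^r$ kills the kernel of $\sigma_0$.

On the other hand, $\widetilde{\rm H}^1(q)=\mathbb W_{eq}(k)/V_e\mathbb W_q(k)$ by \cite[\S\S1.3--1.4]{EM}. This is the group $1+uk[u]$ modulo $u^{eq+1}$ and modulo the series in $u^e$. The element $(1-u)^{p^r}=1-u^{p^r}$ is nontrivial in it, because $p^r<pe\le eq$ and $e\nmid p^r$.
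\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:off}]
For a number field, $\widetilde{\rm H}^1(q)\simeq k^{e-1}$ is nonzero \cite[\S3]{Bo}. Apply Theorem \ref{thm:off2}(1) with $n=2q-1$.
\end{proof}

\end{document}
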